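# A short proof of the Hannula–Kontinen theorem on conditional independence and inclusion atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannula and Kontinen gave a finite axiomatization of unrestricted implication for conditional independence and inclusion atoms. They proved completeness by characterizing implication with a chase graph and then simulating the graph in the proof system. We give a direct proof, about a page long, for the same rules and in the same generality. It builds one team whose projections are described exactly by the inclusion atoms in a saturated deduction. No external result is used.

## 1. Introduction

### Known results

Hannula and Kontinen [6] proved that eight rules, recalled in Section 2, are sound and complete for unrestricted implication between conditional independence and inclusion atoms. In database terms, this covers functional, inclusion and embedded multivalued dependencies on one relation. Two of the rules introduce new variables. This device goes back to Mitchell's axiomatization of functional and inclusion dependencies [10].

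The completeness proof in [6] has two parts. Section 5.1 there characterizes implication by an infinite labelled graph, a form of the chase [9]. Section 5.2 translates the construction of this graph into a deduction, by induction on its stages.

Hannula [5] later gave a different system, for all embedded dependencies, and again obtained completeness by simulating the chase. There are also completeness proofs for other systems on decidable fragments:

- inclusion dependencies [2];
- inclusion dependencies with repeated variables [4];
- inclusion dependencies with unconditional independence atoms [7].

I know of no proof of the full theorem that avoids the two-part scheme of chase and simulation.

### What is new

The theorem is that of [6]. The contribution is a simpler proof of its completeness half. From the set $\Gamma$ of lines of one infinite deduction we define a team $X$, whose values are equivalence classes $[x]$ of variables, such that

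$$[t]\text{ is a value of the tuple }p\text{ in }X\quad\Longleftrightarrow\quad (t\subseteq p)\in\Gamma .$$

This equivalence takes a few lines to prove, and completeness can be read off from it. It replaces both the graph characterization and the simulation. Repeated variables and overlapping tuples need no separate treatment.

Saturating a theory with witnesses and building a model from its syntax is Henkin's method [8]. As I recall, Mitchell's proof [10] also starts from a deductively closed set with witnesses, and I claim no novelty for that device. Identifying objects that are interchangeable in all contexts is the Leibniz congruence of algebraic logic [1]. The soundness argument in Section 4 is that of [6], which rests on Galliani's lax existential quantifier [3]. It is included in shorter notation to make the paper self-contained.

## 2. The theorem

Fix a countably infinite set of variables. The letters $x,y,z$ denote variables. The letters $a,\dots,g,p,q,r,t,u,v$ denote finite tuples of variables, and $t_i$ is the $i$th entry of $t$. Tuples may be empty, may overlap, and may contain repetitions. Juxtaposition is concatenation, and corresponding blocks in an expression have equal lengths.

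A *team* $X$ is a possibly infinite set of assignments $s\colon W\to M$. Here $W$ is a finite set of variables, the *domain* of $X$, and $M$ is a nonempty set of values. For a tuple $a$ over $W$, put

$$X(a)=\{s(a):s\in X\}.$$

*Inclusion atoms* $a\subseteq b$, where $|a|=|b|$, and *conditional independence atoms* $b\perp_a c$ are interpreted as follows:

- $X\models a\subseteq b$ if $X(a)\subseteq X(b)$.
- $X\models b\perp_a c$ if $\alpha\beta\in X(ab)$ and $\alpha\gamma\in X(ac)$ always imply $\alpha\beta\gamma\in X(abc)$.

A *formula* is a finite conjunction of atoms, and it holds when its conjuncts do. We write $\Sigma\models\varphi$ if every team that satisfies $\Sigma$, and whose domain contains the variables of $\Sigma\cup\{\varphi\}$, satisfies $\varphi$.

The system of [6] consists of conjunction introduction and elimination and the following rules.

1. **Reflexivity.** $a\subseteq a$.
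2. **Projection** (and Permutation). From $a_1\dots a_n\subseteq b_1\dots b_n$ infer $a_{i_1}\dots a_{i_m}\subseteq b_{i_1}\dots b_{i_m}$, for any $i_1,\dots,i_m\in\{1,\dots,n\}$.
3. **Transitivity.** From $a\subseteq b$ and $b\subseteq c$ infer $a\subseteq c$.
4. **Identity.** From $xy\subseteq zz$ and $\psi$ infer any formula obtained from $\psi$ by replacing some occurrences of $x$ by $y$.
5. **Inclusion Introduction.** From $a\subseteq b$ infer $ax\subseteq by$, where $x$ is new.
6. **Start.** $ac\subseteq ad\ \wedge\ b\perp_a d\ \wedge\ ad\subseteq ac$, where $d$ consists of distinct new variables.
7. **Chase.** From $q\perp_p r$, $\ ef\subseteq pq$ and $eg\subseteq pr$ infer $efg\subseteq pqr$.
8. **Final.** From $ac\subseteq ad$, $\ b\perp_a d$ and $abd\subseteq abc$ infer $b\perp_a c$.

In [6] the premises of a rule are written as one conjunction, which is equivalent in view of the conjunction rules. We have also corrected an evident misprint in the conclusion of Transitivity in the arXiv text.

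A *deduction* from $\Sigma$ is a finite sequence of formulas, called lines. Each line belongs to $\Sigma$ or follows from earlier lines by a rule, with Reflexivity and Start counted as rules without premises. A *new* variable must not occur in $\Sigma$ or in an earlier line. As is implicit in [6], it also differs from the other variables of its step, namely those of $a,b,y$ in rule 5 and of $a,b,c$ in rule 6.

We write $\Sigma\vdash\varphi$ if some deduction from $\Sigma$ ends with $\varphi$ and introduces no variable of $\varphi$ as new. We call every rule other than Inclusion Introduction and Start *plain*, including the conjunction rules.

**Theorem** (Hannula and Kontinen [6]). *Let $\Sigma\cup\{\varphi\}$ be a finite set of conditional independence and inclusion atoms. Then $\Sigma\models\varphi$ if and only if $\Sigma\vdash\varphi$.*

Throughout the proof, $V$ is the set of variables of $\Sigma\cup\{\varphi\}$, and $v=v_1\dots v_n$ lists $V$ without repetition.

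## 3. Completeness

Assume $\Sigma\models\varphi$.

### Step 1. Saturate a deduction

We extend a deduction indefinitely, always choosing new variables outside $V$ and outside the finitely many lines already written. Begin with the members of $\Sigma$. If $\varphi$ is $b\perp_a c$, add one instance of Start:

$$ac\subseteq ad\ \wedge\ b\perp_a d\ \wedge\ ad\subseteq ac. \tag{S}$$

Let $\psi_1,\psi_2,\dots$ list all formulas, each infinitely often. At stage $k$, append $\psi_k$ if it follows from the present lines by a plain rule. Then, if $\psi_k$ is among the lines and is an atom $t\subseteq p$, apply Inclusion Introduction $n$ times to obtain a line $tu\subseteq pv$.

Let $\Gamma$ be the set of all lines ever written, and write

$$t\sqsubseteq p\quad\text{for}\quad (t\subseteq p)\in\Gamma .$$

Rules have finitely many premises, and every formula is considered infinitely often. Hence $\Gamma$ is closed under the plain rules, and

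$$t\sqsubseteq p\quad\Longrightarrow\quad tu\sqsubseteq pv\ \text{ for some }u. \tag{1}$$

It suffices to show $\varphi\in\Gamma$. The lines up to $\varphi$ then form a finite deduction in which no variable of $V$ is new.

### Step 2. Read off a team

Call two variables $x,y$ *equivalent* if, for all tuples $e,f,p$,

$$exf\sqsubseteq p\quad\Longleftrightarrow\quad eyf\sqsubseteq p .$$

By its form, this is an equivalence relation on the set of all variables. Write $[x]$ for the class of $x$, and $[t]$ for the tuple of classes of the entries of $t$. Changing one entry at a time gives

$$[t]=[t']\ \text{ and }\ t'\sqsubseteq p\quad\Longrightarrow\quad t\sqsubseteq p. \tag{2}$$

If $xy\sqsubseteq zz$, then $yx\sqsubseteq zz$ by Projection, so Identity allows replacement in both directions. Thus

$$xy\sqsubseteq zz\quad\Longrightarrow\quad [x]=[y]. \tag{3}$$

For an $n$-tuple $u$ of variables, let $s_u$ be the assignment on $V$ with $s_u(v_i)=[u_i]$. Define

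$$X=\{s_u: u\sqsubseteq v\}.$$

**Lemma.** *For every tuple $p$ over $V$ and every tuple $t$ of variables of the same length,*

$$[t]\in X(p)\quad\Longleftrightarrow\quad t\sqsubseteq p .$$

*Proof.* Write $p=v_{i_1}\dots v_{i_m}$, so that $s_u(p)=[u_{i_1}\dots u_{i_m}]$ for every $u$.

Suppose $[t]=s_u(p)$ with $u\sqsubseteq v$. Projection gives $u_{i_1}\dots u_{i_m}\sqsubseteq p$, and (2) gives $t\sqsubseteq p$.

Conversely, suppose $t\sqsubseteq p$. By (1), take $u$ with $tu\sqsubseteq pv$. Projecting to the last $n$ positions gives $u\sqsubseteq v$, so $s_u\in X$. For each $j\le m$, projecting to positions $j$ and $m+i_j$ gives

$$t_j\,u_{i_j}\sqsubseteq v_{i_j}v_{i_j},$$

so $[t_j]=[u_{i_j}]$ by (3). Hence $[t]=s_u(p)\in X(p)$. ∎

### Step 3. The team satisfies $\Sigma$

Every tuple of values has the form $[t]$, so the Lemma describes each $X(p)$ completely.

Let $p\subseteq q$ be in $\Sigma$, and let $[t]\in X(p)$. Then $t\sqsubseteq p$. Transitivity gives $t\sqsubseteq q$, so $[t]\in X(q)$.

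Let $q\perp_p r$ be in $\Sigma$, and let $[e][f]\in X(pq)$ and $[e][g]\in X(pr)$. Then $ef\sqsubseteq pq$ and $eg\sqsubseteq pr$. Chase gives $efg\sqsubseteq pqr$, so $[e][f][g]\in X(pqr)$.

Thus $X\models\Sigma$, and therefore $X\models\varphi$.

### Step 4. Conclude that $\varphi\in\Gamma$

Suppose $\varphi$ is $a\subseteq b$. Reflexivity and the Lemma give $[a]\in X(a)$. Since $X\models\varphi$, we have $[a]\in X(b)$. By the Lemma, $a\sqsubseteq b$, that is, $\varphi\in\Gamma$.

Suppose $\varphi$ is $b\perp_a c$. We have $ab\sqsubseteq ab$ by Reflexivity and $ad\sqsubseteq ac$ by (S). By the Lemma, $[a][b]\in X(ab)$ and $[a][d]\in X(ac)$. Since $X\models\varphi$, we have $[a][b][d]\in X(abc)$, and the Lemma gives $abd\sqsubseteq abc$. Final, applied to this atom and the first two conjuncts of (S), gives $\varphi\in\Gamma$.

In both cases $\Sigma\vdash\varphi$. ∎

## 4. Soundness

Call a team $Y$ an *extension* of $X$ if restricting the assignments of $Y$ to the domain of $X$ gives exactly $X$. Then $Y(a)=X(a)$ for all tuples $a$ over that domain, so $X$ and $Y$ satisfy the same formulas over it.

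**Plain rules preserve truth in a team $X$.** This is immediate for the conjunction rules, Reflexivity, Projection and Transitivity. The other three are checked as follows.

- *Identity.* If $X\models xy\subseteq zz$, then $s(x)=s(y)$ for all $s\in X$. Replacing occurrences of $x$ by $y$ therefore changes the value of no tuple.
- *Chase.* For $s\in X$, the inclusion premises give $s(e)s(f)\in X(pq)$ and $s(e)s(g)\in X(pr)$. The independence premise gives $s(efg)\in X(pqr)$.
- *Final.* Let $\alpha\beta\in X(ab)$ and $\alpha\gamma\in X(ac)$. The three premises give, in turn, $\alpha\gamma\in X(ad)$, $\ \alpha\beta\gamma\in X(abd)$ and $\alpha\beta\gamma\in X(abc)$.

**The other two rules are satisfied by extending $X$ to their new variables.**

- *Inclusion Introduction.* Suppose $X\models a\subseteq b$. For each $s\in X$, choose $s'\in X$ with $s(a)=s'(b)$, and extend $s$ by $x\mapsto s'(y)$. The resulting extension satisfies $ax\subseteq by$.
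- *Start.* Let
 $$Y=\{\,s[d\mapsto s'(c)] : s,s'\in X,\ s(a)=s'(a)\,\}.$$
 This is well defined because the variables of $d$ are distinct and new. It extends $X$, since we may take $s'=s$. By construction $Y(ad)=X(ac)=Y(ac)$, which gives both inclusions. Also $\alpha\beta\gamma\in Y(abd)$ whenever $\alpha\beta\in X(ab)=Y(ab)$ and $\alpha\gamma\in X(ac)=Y(ad)$. So $Y\models b\perp_a d$.

Now take a deduction witnessing $\Sigma\vdash\varphi$, and a team $X\models\Sigma$ whose domain contains $V$. No variable of $V$ is new in the deduction. Restrict $X$ to $V$, and give a constant value to each variable of the deduction that is outside $V$ and is never introduced as new.

Go through the lines in order, extending the team as above at each use of Inclusion Introduction or Start. This is possible because, by the newness condition, the new variables of a line lie outside the current domain and all its other variables lie inside it. After each line, the team satisfies $\Sigma$ and all lines so far. The last team therefore satisfies $\varphi$. It has the same restriction to $V$ as $X$, so $X\models\varphi$. ∎

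This completes the proof of the Theorem.

## 5. Where the simplification comes from

Three pieces of work in the earlier proof disappear.

**The simulation.** In [6] and [5] the chase is a separate object, and each of its steps must be reproduced by a deduction. This work remains even if the correctness of the chase is quoted as known. In [6] it is an induction with two base cases and two inductive cases, which maintains an inclusion atom for each vertex and an equality for each edge. Step 1 is also an infinite construction, but it is a deduction from the outset, so there is nothing to translate. It does not even distinguish the two kinds of atoms in $\Sigma$.

**The tracking of equalities.** In [6] equality of values is defined by labelled paths, which must later be converted into chains of derived equalities. Here it is defined as interchangeability. That it is an equivalence relation, and that it has the substitution property (2), follow from the definition without using any rule.

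**The handling of repetitions.** In [6] an inclusion atom is completed to a full row by appending the variables missing from its right side. Repeated and shared variables must then be reconciled and the tuple reordered, which is done separately in three cases. In (1) we append all of $v$, whether or not its variables already occur in $p$. The appended block is then a full row in the correct order, and each equality linking it to $t$ is a projection to two positions.

Some infinite construction is unavoidable, because a countermodel may have to be infinite. A standard example [2] is $\Sigma=\{y\perp_x y,\ x\subseteq y\}$. The first atom says that $x$ determines $y$. A finite team satisfying $\Sigma$ therefore has $|X(y)|\le|X(x)|$ and $X(x)\subseteq X(y)$, and so satisfies $y\subseteq x$. But the team with $X(xy)=\{(i+1,i):i\ge 0\}$ satisfies $\Sigma$ and not $y\subseteq x$.
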